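\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\phi}{\varphi}
\newcommand{\BB}{\mathbb}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\degt}{\widetilde{\operatorname{deg}}\,}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{\bf A Short Proof of the Magic Identities for the Conformal
Four-Point Integrals and Their Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Libine \cite{L2} attached to every $n$-loop box diagram an integral operator
on the tensor square of the space of harmonic polynomials in four variables.
He proved that this operator commutes with the conformal Lie algebra and
computed its eigenvalues, which depend only on $n$. We give a short proof of
this theorem by evaluating the integrals themselves. Every $n$-loop box
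integral, taken over the cycles of \cite{L2}, is the average of
$1/Q_{t_1 \cdots t_n}$ over the unit cube, where $Q_t$ is an explicit
polynomial. The only integration needed is Schur orthogonality on $U(2)$.
The same formula gives the Minkowski magic identities for the integrals and
expresses the eigenvalues through Legendre polynomials.
\end{abstract}

\section{Introduction}

The box diagrams are a family of Feynman diagrams with four external vertices
whose integrals are conformally covariant. They are built from the one-loop
diagram by repeatedly attaching a piece called a slingshot.
Drummond, Henn, Smirnov and Sokatchev \cite{DHSS} discovered that, in the
Euclidean metric, the integral depends only on the number of loops.
They called these equalities the ``magic identities''.

In the Minkowski metric one has to choose cycles of integration in the space
$\HC$ of complexified quaternions. Frenkel and Libine \cite{FL} integrated
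over $U(2)$ and interpreted the one-loop integral as the kernel of a
projector on $\HH^+ \otimes \HH^+$, where $\HH^+$ is the representation of
$\mathfrak u(2,2)$ on harmonic polynomials (see also \cite{dMR}).
Libine treated two loops in \cite{L1} and all box diagrams in \cite{L2}.
The main theorem of \cite{L2}, which is Theorem \ref{main} below, says that
the operator $L^{(n)}$ of any $n$-loop diagram is an equivariant endomorphism
of $\HH^+ \otimes \HH^+$, and it lists the eigenvalues.

The proof in \cite{L2}, the only one we know, evaluates $L^{(n)}$ on a set of
generators. To obtain equivariance, it introduces an auxiliary operator on a
larger, indecomposable representation and shows that this operator descends to
a subquotient, using the composition series found in \cite{L1}. This is done
for the ladder diagrams and then again for general diagrams.
The magic identities for the integrals were deduced from that theorem in a
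separate paper \cite{L3}.

We go in the opposite direction and compute the integrals first.
Write $N$ for the determinant on $\HC$ and set
\begin{multline}  \label{Q}
Q_t(Z_1,Z_2;W_1,W_2) = t \, N(Z_1-W_1) N(Z_2-W_2)
+ (1-t) \, N(Z_1-W_2) N(Z_2-W_1) \\
- t(1-t) \, N(Z_1-Z_2) N(W_1-W_2).
\end{multline}
The main observation is that a slingshot, at whichever vertex it is attached,
turns $1/Q_t$ into $\int_0^1 ds/Q_{st}$. Hence every $n$-loop box integral is
\begin{equation}  \label{intro-formula}
l^{(n)} = \int_{[0,1]^n} \frac{dt_1 \cdots dt_n}{Q_{t_1 \cdots t_n}}.
\end{equation}
The function $1/Q_t$ is conformally covariant and harmonic in all four
variables, so $L^{(n)}$ is equivariant. The eigenvalues are then read off
from a geometric series. All diagrams are handled at once, and no result of
\cite{L1, L2, L3} is used.

Several ingredients come from earlier work. Induction on slingshots, driven by
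a symmetry that exchanges the indices $1$ and $2$, is the strategy of
\cite{DHSS}. Placing two vertices at $0$ and $\infty$, so that adding a loop
commutes with dilations, is a standard device for Euclidean ladders; see
\cite{I}. Formula (\ref{intro-formula}) is a counterpart, for the cycles
$U(2)_r$, of the one-dimensional integral formula of Usyukina and Davydychev
\cite{UD} for those ladders. Lemma \ref{unique} is the usual polarization
argument from the theory of reproducing kernels. The vectors on which we test
the operator are also used in \cite{L2}.

Section \ref{prelim} fixes notation and recalls the background.
Section \ref{statement} defines the integrals and states the results.
Section \ref{proof} contains the proofs.

\section{Preliminaries}  \label{prelim}

The facts quoted without proof in this section are classical and can be found
in \cite{FL}, whose normalizations we use. None of them involves box diagrams.

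\subsection{Complexified Quaternions and the Conformal Group}

We identify $\HC$ with the complex $2 \times 2$ matrices $Z=(z_{ij})$, put
$N(Z)=\det Z$, and write $\|Z\|$ for the operator norm.
Like every quadratic form, $N$ satisfies
\begin{equation}  \label{stewart}
N\bigl(tA+(1-t)B\bigr) = t\,N(A) + (1-t)\,N(B) - t(1-t)\,N(A-B).
\end{equation}
For $r>0$ let
$$
U(2)_r = r \cdot U(2), \qquad \BB D^+_r = \{ Z ;\: ZZ^*<r^2 \}, \qquad
\BB D^-_r = \{ Z ;\: ZZ^*>r^2 \},
$$
and $\BB D^\pm = \BB D^\pm_1$. Thus $\BB D^+$ is the open unit ball, and
$\BB D^-$ consists of the inverses of its invertible elements.
Let $dV = \frac14 dz_{11} \wedge dz_{12} \wedge dz_{21} \wedge dz_{22}$.
The form $N^{-2}dV$ is invariant under $GL(2,\BB C)$, and $U(2)_r$ is oriented
so that its integral is $-2\pi^3 i$. We abbreviate
$$
\oint_r f(T)\,dT = \frac{i}{2\pi^3} \int_{U(2)_r} f \,dV
= \int_{U(2)} f(rU)\, N(rU)^2 \,dU,
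$$
where $dU$ is the Haar probability measure.

For $h = \bigl(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\bigr)
\in SL(4,\BB C)$, with blocks in $\HC$, put
$\tilde Y = (aY+b)(cY+d)^{-1}$ and $J(Y) = N(cY+d)$. Then
\begin{equation}  \label{covariance}
N(\tilde Y_1 - \tilde Y_2) = \frac{N(Y_1-Y_2)}{J(Y_1) J(Y_2)}, \qquad
dV_{\tilde Y} = \frac{dV_Y}{J(Y)^4}.
\end{equation}
The subgroup $SU(2,2)$ is defined by $a^*a - c^*c = d^*d - b^*b = 1$ and
$a^*b = c^*d$. It preserves the oriented cycle $U(2)$ and acts transitively
on $\BB D^+$, and its factors $J$ have no zeros on the closure of $\BB D^+$.
In the coordinate $X = Z^{-1}$ it acts by $\tilde X = (c+dX)(a+bX)^{-1}$.
This formula also defines an action on all of $\BB D^+$, and $N(a+bX) \ne 0$
there.

\subsection{Harmonic Functions}

A holomorphic function is harmonic if it is killed by
$\square = 4(\partial_{11}\partial_{22} - \partial_{12}\partial_{21})$.
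The Kelvin transform $\phi(Z) \mapsto N(Z)^{-1}\phi(Z^{-1})$ preserves
harmonicity. Let $\HH^+$ be the space of harmonic polynomials and $\HH^-$ its
Kelvin transform. Differentiating
$$
\bigl(\pi(h^{-1})\phi\bigr)(Z) = J(Z)^{-1} \phi(\tilde Z)
$$
gives an action $\pi$ of $\mathfrak{sl}(4,\BB C)$ by first order differential
operators, which preserves $\HH^+$ and $\HH^-$.
The representations $\pi^0_l$ and $\pi^0_r$ of
$\mathfrak{gl}(2,\HC) = \mathfrak{gl}(4,\BB C)$ in \cite{FL, L2} are extensions
of $\pi$ in which the center acts by scalars. So equivariance only has to be
checked for $\mathfrak{sl}(4,\BB C)$.

The homogeneous harmonic polynomials of degree $m$ are exactly the matrix
coefficients of the representation $S^m \BB C^2$ of $GL(2,\BB C)$.
Let $\chi_m$ be the character of this representation. In terms of the
eigenvalues of $A$, the product of two geometric series gives
\begin{equation}  \label{expansion}
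\frac1{N(1-A)} = \sum_{m=0}^\infty \chi_m(A), \qquad \|A\|<1,
\end{equation}
uniformly on compact sets. The next lemma is the only integral over $U(2)$
that we need to compute.

\begin{lem}  \label{schur}
Let $\phi = \sum_m \phi_m$, with $\phi_m \in \HH^+$ homogeneous of degree $m$,
converge uniformly on the closure of $\BB D^+_r$. Then
$$
\oint_r \frac{\phi(T)\,dT}{N(T)\, N(T-W)} = \int_0^1 \phi(sW)\,ds,
\qquad W \in \BB D^+_r.
$$
\end{lem}

\begin{proof}
By (\ref{expansion}), the left side is
$\sum_{m,m'} \int_{U(2)} \phi_m(rU)\, \chi_{m'}(r^{-1}WU^{-1})\,dU$.
By Schur orthogonality, this equals $\sum_m \phi_m(W)/(m+1)$.
\end{proof}

Let $\degt = 1 + \sum z_{ij}\partial_{ij}$. For $\phi \in \HH^+$ and $\psi$
holomorphic near $U(2)_R$, put
$$
(\phi,\psi) = \oint_R (\degt\phi)(Z)\, \psi(Z)\, \frac{dZ}{N(Z)}.
$$
By homogeneity, this does not depend on $R$ when $\psi \in \HH^-$.
Let $G(Z,W) = N(Z-W)^{-1}$. Lemma \ref{schur}, applied to $\degt\phi$, is the
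Poisson formula
\begin{equation}  \label{poisson}
\bigl(\phi, G(\,\cdot\,,W)\bigr) = \phi(W), \qquad W \in \BB D^+_R.
\end{equation}
It implies the well-known invariance of the pairing:
\begin{equation}  \label{invariance}
(\pi(\xi)\phi,\psi) + (\phi,\pi(\xi)\psi) = 0, \qquad
\phi \in \HH^+, \quad \psi \in \HH^-, \quad \xi \in \mathfrak{sl}(4,\BB C).
\end{equation}
Indeed, $\pi_Z(\xi)G = -\pi_W(\xi)G$ by (\ref{covariance}), where the subscript
shows the variable acted on. Hence
$(\phi,\pi_Z(\xi)G) = -(\pi(\xi)\phi)(W) = -(\pi(\xi)\phi,G)$.
By (\ref{expansion}), the Taylor coefficients of $G$ at $W=0$ span $\HH^-$,
and (\ref{invariance}) follows.

\subsection{The Tensor Product $\HH^+ \otimes \HH^+$}

We view $\HH^+ \otimes \HH^+$ as the space of polynomials in $(Z,Z')$ that are
harmonic in each variable. The main theorem is stated in terms of the following
decomposition.

\begin{thm}[\cite{JV}; see also Subsection 5.1 of \cite{FL}]  \label{decomp}
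For $k \ge 1$, let $V_k$ be the subrepresentation of
$(\pi^0_l,\HH^+) \otimes (\pi^0_r,\HH^+)$ generated by
$(z_{11}-z'_{11})^{k-1}$. The $V_k$ are irreducible and pairwise
non-isomorphic, and $\HH^+ \otimes \HH^+ = \bigoplus_{k \ge 1} V_k$.
\end{thm}

The summand $V_k$ is the component labeled $\rho_k$ in \cite{L2, L3}.
We will not need its realization in $k \times k$ matrix valued polynomials.

\section{Conformal Four-Point Integrals and Magic Identities}  \label{statement}

\subsection{Conformal Four-Point Integrals}  \label{integrals}

A box diagram has four external vertices, in the cyclic order
$Z_1, Z_2, W_1, W_2$. A solid edge $YY'$ stands for the factor $N(Y-Y')^{-1}$,
and a dashed edge for $N(Y-Y')$. Let $Y$ be $Z_i$ or $W_i$, and let $j=3-i$,
so that the neighbors of $Y$ are $Z_j$ and $W_j$. To attach a slingshot at $Y$,
one turns the old vertex $Y$ into an integration variable $T$, joins $T$ by
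solid edges to $Z_j$, $W_j$ and a new vertex $Y$, and joins $Z_j$ to $W_j$ by a
dashed edge. On functions $F(Z_1,Z_2;W_1,W_2)$ this is the operation
\begin{equation}  \label{slingshot}
S_Y F = \oint_r \frac{N(Z_j-W_j) \cdot F|_{Y=T}}
{N(Y-T)\, N(Z_j-T)\, N(W_j-T)} \,dT.
\end{equation}
Put $l^{(0)} = N(Z_1-W_1)^{-1} N(Z_2-W_2)^{-1}$. For each of the four choices
of $Y$, $S_Y l^{(0)}$ is the one-loop box integral
$$
l^{(1)} = \oint_r \frac{dT}{N(Z_1-T)\, N(Z_2-T)\, N(W_1-T)\, N(W_2-T)}.
$$
The $n$-loop box integrals are the functions
$l^{(n)} = S_{Y_n} \cdots S_{Y_1} l^{(0)}$, where $Y_1,\dots,Y_n$ are arbitrary
external vertices and the $k$-th variable $T_k$ runs over $U(2)_{r_k}$.

In \cite{L2} the radii are required to increase along a partial order $\prec$,
defined as follows. At one loop, $W_1,W_2 \prec T_1 \prec Z_1,Z_2$.
When the $k$-th slingshot is attached, $T_k$ inherits the relations of the
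vertex it replaces. In addition, $T_k$ is placed above the $W$'s and below the
$Z$'s to which the slingshot joins it. By induction, every $T_k$ lies above both
$W$'s and below both $Z$'s, and the rule amounts to
\begin{equation}  \label{radii}
r_k > r_1,\dots,r_{k-1} \quad \text{if } Y_k \in \{Z_1,Z_2\}, \qquad
r_k < r_1,\dots,r_{k-1} \quad \text{if } Y_k \in \{W_1,W_2\}.
\end{equation}
The domain of $l^{(n)}$ is then
\begin{equation}  \label{domain}
Z_1,Z_2 \in \BB D^-_{r_{\max}}, \qquad W_1,W_2 \in \BB D^+_{r_{\min}},
\end{equation}
where $r_{\max} = \max_k r_k$ and $r_{\min} = \min_k r_k$.

\subsection{Magic Identities}

Let $\nu_n$ be the probability measure on $[0,1]$ given by
$$
\int f \,d\nu_n = \int_{[0,1]^n} f(t_1 \cdots t_n)\, dt_1 \cdots dt_n
= \int_0^1 f(t)\, \frac{(-\ln t)^{n-1}}{(n-1)!}\,dt,
$$
and let $K_t = 1/Q_t$, with $Q_t$ as in (\ref{Q}).

\begin{thm}  \label{formula}
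For every $n$-loop box diagram, $l^{(n)} = \int K_t \,d\nu_n(t)$ on the domain
(\ref{domain}).
\end{thm}

The right side involves neither the diagram nor the radii, so we recover the
main result of \cite{L3}.

\begin{cor}
Any two $n$-loop box integrals agree on their common domain.
\end{cor}

\subsection{Statement of the Main Result}

The operator of an $n$-loop box diagram is defined on
$\phi_1, \phi_2 \in \HH^+$ by
$$
L^{(n)}(\phi_1 \otimes \phi_2)(W_1,W_2) = \oint_{R_1} \oint_{R_2}
l^{(n)}(Z_1,Z_2;W_1,W_2)\, (\degt\phi_1)(Z_1)\, (\degt\phi_2)(Z_2)\,
\frac{dZ_2\,dZ_1}{N(Z_1)N(Z_2)},
$$
where $R_1,R_2 > r_{\max}$ and $W_1,W_2 \in \BB D^+_{r_{\min}}$.
In short, $L^{(n)}x = (x,l^{(n)})$, with the pairing taken in both $Z_1$ and
$Z_2$. For $0 \le p \le m$ define
\begin{equation}  \label{recursion}
a^m(1,p) = \frac1{m+1}, \qquad
a^m(n+1,p) = \sum_{q=p}^m \frac{a^m(n,q)}{q+1}.
\end{equation}

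\begin{thm}[Theorem 14 in \cite{L2}]  \label{main}
For every $n$-loop box diagram, $L^{(n)}$ is a
$\mathfrak{gl}(2,\HC)$-equivariant map of
$(\pi^0_l,\HH^+) \otimes (\pi^0_r,\HH^+)$ into itself. It acts on $V_k$ by the
scalar
$$
\mu^{(n)}_k = \sum_{p=0}^{k-1} (-1)^{k+p+1} \binom{k-1}{p}\, a^{k-1}(n,p).
$$
In particular, all $n$-loop box diagrams give the same operator.
\end{thm}

The proof also yields two closed forms. With $P_m$ the Legendre polynomial,
\begin{equation}  \label{legendre}
\mu^{(n)}_{m+1} = \int P_m(2t-1)\,d\nu_n(t)
= \sum_{q=0}^m \frac{(-1)^{m+q}}{(q+1)^n} \binom mq \binom{m+q}q.
\end{equation}

\subsection{Example: One and Two Loops}

Let $m \ge 1$ and $f(t) = P_m(2t-1)$. Since $\int_0^1 f\,dt = 0$, formula
(\ref{legendre}) shows that $L^{(1)}$ is the projector onto $V_1$.
For $n=2$, use Legendre's equation $(t(1-t)f')' = -m(m+1)f$ and integrate by
parts twice:
$$
\mu^{(2)}_{m+1} = -\int_0^1 f(t) \ln t \,dt
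= -\frac1{m(m+1)} \int_0^1 (1-t) f'(t)\,dt = \frac{(-1)^m}{m(m+1)}.
$$
These are the values found in \cite{FL} and \cite{L1}.

\section{Proofs of Theorems \ref{formula} and \ref{main}}  \label{proof}

\subsection{Preliminary Lemmas}

To allow $Z_i = \infty$, we use the coordinates $X_i = Z_i^{-1}$ and write
$$
\hat F(X_1,X_2;W_1,W_2) = N(Z_1)\, N(Z_2)\, F(Z_1,Z_2;W_1,W_2).
$$
Call a function $F$ on $(\BB D^-)^2 \times (\BB D^+)^2$ a
{\em conformal kernel} if $\hat F$ extends holomorphically to $(\BB D^+)^4$ and
\begin{equation}  \label{kernel}
F(\tilde Z_1,\tilde Z_2;\tilde W_1,\tilde W_2)
= J(Z_1) J(Z_2) J(W_1) J(W_2)\, F(Z_1,Z_2;W_1,W_2)
\end{equation}
for all $h \in SU(2,2)$, wherever $\tilde Z_1$ and $\tilde Z_2$ are defined.
In terms of $\hat F$, the multiplier in (\ref{kernel}) becomes
\begin{equation}  \label{multiplier}
N(a+bX_1)\, N(a+bX_2)\, J(W_1)\, J(W_2),
\end{equation}
which has no zeros on $(\BB D^+)^4$.

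\begin{lem}  \label{unique}
A conformal kernel $F$ is determined by the values $\hat F(X,0;W,0)$.
\end{lem}

\begin{proof}
Suppose these values vanish. The zero set of $\hat F$ is stable under
$SU(2,2)$. An element $h$ sends $W_2=0$ to $bd^{-1}$, which can be any point of
$\BB D^+$, and it sends $X_2=0$ to $ca^{-1} = (bd^{-1})^*$. Therefore
$\hat F(X_1,W_2^*;W_1,W_2) = 0$ for all $X_1,W_1,W_2 \in \BB D^+$.
A convergent power series in the entries of $W_2$ and their conjugates vanishes
only if all its coefficients do. Hence $\hat F=0$.
\end{proof}

Let $q_t = Q_t/\bigl(N(Z_1)N(Z_2)\bigr)$, so that $\hat K_t = 1/q_t$. Explicitly,
\begin{multline*}
q_t = t\,N(1-X_1W_1) N(1-X_2W_2) + (1-t)\,N(1-X_1W_2) N(1-X_2W_1) \\
- t(1-t)\,N(X_1-X_2) N(W_1-W_2).
\end{multline*}
This polynomial is unchanged by the scaling
$(X_i,W_i) \mapsto (X_i/\lambda, \lambda W_i)$.
Identity (\ref{stewart}), with $A = 1-X_1W$ and $B = 1-X_2W$, gives
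\begin{equation}  \label{key}
q_t(X_1,X_2;W,0) = N\bigl(1 - (tX_1+(1-t)X_2)\,W\bigr).
\end{equation}

\begin{lem}  \label{K}
Let $0 \le t \le 1$.
\begin{enumerate}
\item $K_t$ satisfies (\ref{kernel}) for every $h \in SL(4,\BB C)$.
\item $q_t \ne 0$ whenever $\|X_i\| \cdot \|W_j\| < 1$ for all $i,j$.
In particular, $K_t$ is a conformal kernel.
\item $K_t$ is harmonic in each of its four variables.
\end{enumerate}
\end{lem}

\begin{proof}
1. Each term of (\ref{Q}) contains each variable once. Apply (\ref{covariance}).

2. After scaling, we may assume that the point lies in $(\BB D^+)^4$.
By part 1, an element of $SU(2,2)$ divides $q_t$ by the nonzero factor
(\ref{multiplier}), so we may also assume that $W_2=0$.
Then (\ref{key}) is nonzero, because $\|(tX_1+(1-t)X_2)W\|<1$.

3. Each term of (\ref{Q}) is invariant under the three double transpositions of
the four variables, so it suffices to consider $W_1$. Since $Q_t$ depends only
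on differences, we may take $W_2=0$. By (\ref{key}) and (\ref{expansion}), for
small $W_1$ the rational function $K_t$ is then a constant multiple of
$\sum_m \chi_m(AW_1)$, where $A = tX_1+(1-t)X_2$. Every term is harmonic.
\end{proof}

\subsection{Attaching a Slingshot}

\begin{prop}  \label{step}
Let $0 \le t \le 1$, $Z_1,Z_2 \in \BB D^-_r$ and $W_1,W_2 \in \BB D^+_r$.
For each external vertex $Y$,
$$
S_Y K_t = \int_0^1 K_{st}\,ds.
$$
\end{prop}

\begin{proof}
Rescaling all variables, we may take $r=1$. Since $Q_t$ is symmetric under the
exchange of the indices $1$ and $2$, we may take $Y=Z_1$ or $Y=W_1$.

By Lemma \ref{K}, the right side is a conformal kernel. For the left side,
(\ref{slingshot}) reads
\begin{align*}
\widehat{S_{Z_1}K_t} &= \oint_1 \frac{N(1-X_2W_2)}{N(1-X_2T)\, N(T-W_2)} \cdot
\frac{dT}{N(1-X_1T)\, N(T)\, q_t(T^{-1},X_2;W_1,W_2)}, \\
\widehat{S_{W_1}K_t} &= \oint_1 \frac{N(1-X_2W_2)}{N(1-X_2T)\, N(T-W_2)} \cdot
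\frac{dT}{N(T-W_1)\, q_t(X_1,X_2;T,W_2)}.
\end{align*}
By Lemma \ref{K}, no denominator vanishes for $T \in U(2)$, so both functions are
holomorphic on $(\BB D^+)^4$. To check (\ref{kernel}), substitute $\tilde T$ for
$T$ in (\ref{slingshot}), which preserves the cycle, and use (\ref{covariance}).
The three solid edges and $K_t$ contribute $J(T)^4$, which cancels the Jacobian.
At $Z_2$ and $W_2$ the dashed edge cancels the new solid edge.
One factor $J$ remains for each external vertex.
So the left side is a conformal kernel too.

By Lemma \ref{unique}, it is enough to compare the two sides at $(X,0;W,0)$.
By (\ref{key}), the two integrals above become
$$
\oint_1 \frac1{N(1-XT)} \cdot \frac{dT}{N(T)\,N(T-tW)}
\qquad \text{and} \qquad
\oint_1 \frac1{N(1-tXT)} \cdot \frac{dT}{N(T)\,N(T-W)}.
$$
By (\ref{expansion}), Lemma \ref{schur} applies to the first factor of each
integrand. In both cases it gives
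$$
\int_0^1 \frac{ds}{N(1-stXW)} = \int_0^1 \hat K_{st}(X,0;W,0)\,ds. \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Since $l^{(0)} = K_1$, the case $n=1$ is Proposition \ref{step} with $t=1$.
Let $n \ge 2$ and fix a point of (\ref{domain}). By (\ref{radii}), replacing
$Y_n$ by any $T \in U(2)_{r_n}$ gives a point in the domain of $l^{(n-1)}$.
By induction, Fubini's theorem and Proposition \ref{step} with $r=r_n$,
$$
l^{(n)} = \int S_{Y_n}K_t \,d\nu_{n-1}(t)
= \int \!\! \int_0^1 K_{st}\,ds\,d\nu_{n-1}(t) = \int K_t\,d\nu_n(t). \qedhere
$$
\end{proof}

\subsection{Equivariance}

Write $l = \int K_t\,d\nu_n(t)$, so that $L^{(n)}x = (x,l)$ by Theorem
\ref{formula}. By Lemma \ref{K}, $l$ is harmonic in each variable, and $\hat l$ is
holomorphic on the region $\|X_i\| \cdot \|W_j\|<1$. Expand
$l = \sum_{m \ge 0} l_m$, with $l_m$ homogeneous of degree $m$ in $(W_1,W_2)$.
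This series converges locally uniformly, and each $l_m$ is harmonic in each
variable. By scaling invariance, $\hat l_m$ is also a homogeneous polynomial of
degree $m$ in $(X_1,X_2)$. Thus
$$
l_m \in \HH^- \otimes \HH^- \otimes \HH^+ \otimes \HH^+.
$$
Let $x \in \HH^+ \otimes \HH^+$ be homogeneous. Multiplying $Z_1$ and $Z_2$ by a
common phase shows that $(x,l_m)=0$ unless $m = \deg x$.
Hence $L^{(n)}x \in \HH^+ \otimes \HH^+$.

For $\xi \in \mathfrak{sl}(4,\BB C)$, let $\pi_Z(\xi)$ and $\pi_W(\xi)$ denote the
tensor product actions in $(Z_1,Z_2)$ and in $(W_1,W_2)$. Differentiating
part 1 of Lemma \ref{K} gives $\pi_W(\xi)l = -\pi_Z(\xi)l$. Applying
(\ref{invariance}) to each $l_m$, we get
$$
\pi_W(\xi) L^{(n)}x = -\bigl(x,\pi_Z(\xi)l\bigr)
= \bigl(\pi_Z(\xi)x,l\bigr) = L^{(n)} \pi_Z(\xi)x.
$$
So $L^{(n)}$ is equivariant.

\subsection{The Eigenvalues}

Let $m=k-1$ and $v = (z_{11}-z'_{11})^m$. By Theorem \ref{decomp} and Schur's
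lemma, $L^{(n)}$ acts on $V_k$ by a scalar $\mu$. To find it, we evaluate
$L^{(n)}v = \mu v$ at $(W_1,W_2) = (wE,0)$, where
$E = \bigl(\begin{smallmatrix} 1 & 0 \\ 0 & 0 \end{smallmatrix}\bigr)$ and $w$ is
small. The right side is $\mu w^m$.

Put $\psi_q(Z) = \bigl((Z^{-1})_{11}\bigr)^q/N(Z)$. Since
$N(1-wAE) = 1-wA_{11}$ for every matrix $A$, we have
$G(Z,wE) = \sum_q w^q \psi_q(Z)$. So (\ref{poisson}) gives
$(z_{11}^p,\psi_q) = \delta_{pq}$. In the same way, (\ref{key}) gives
$$
K_t(Z_1,Z_2;wE,0) = \sum_{e \ge 0} w^e \sum_{p=0}^e
B^e_p(t)\, \psi_p(Z_1)\, \psi_{e-p}(Z_2), \qquad
B^e_p(t) = \binom ep t^p (1-t)^{e-p}.
$$
Pairing this with $v$ and integrating against $\nu_n$, we obtain
\begin{equation}  \label{mu}
\mu = \sum_{p=0}^m (-1)^{m-p} \binom mp \int B^m_p \,d\nu_n.
\end{equation}

It remains to see that $\int B^m_p\,d\nu_n = a^m(n,p)$. For $n=1$ this is the beta
integral $\int_0^1 B^m_p\,dt = 1/(m+1)$. Comparing coefficients of $y^p$ in
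$(1-st+sty)^m = \bigl(1-t+t(1-s+sy)\bigr)^m$ gives
$B^m_p(st) = \sum_{q=p}^m B^m_q(t) B^q_p(s)$. Therefore
$$
\int_0^1 B^m_p(st)\,ds = \sum_{q=p}^m \frac{B^m_q(t)}{q+1}.
$$
Integrating against $\nu_n$ gives the recursion (\ref{recursion}).
As $(-1)^{m-p} = (-1)^{k+p+1}$, we conclude that $\mu = \mu^{(n)}_k$.
This proves Theorem \ref{main}. \qed

\medskip

Finally, (\ref{legendre}) follows from (\ref{mu}), the moments
$\int t^q\,d\nu_n = (q+1)^{-n}$ and the classical expansions
$$
P_m(2t-1) = \sum_{p=0}^m \binom mp^2 t^p (t-1)^{m-p}
= \sum_{q=0}^m (-1)^{m+q} \binom mq \binom{m+q}q t^q.
$$

\end{document}
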